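# Extended-range order in tetrahedral networks: Period, decay length, and symmetry from the bond geometry of amorphous silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper derives the extended-range oscillations in the pair-correlation function of amorphous silicon (*a*-Si) from the geometry of its first two coordination shells. All coordination shells of a tetravalent network are summed in the Bethe approximation, and non-bonded repulsion is treated in mean field. The requirement that the two ends of each bond match selects a density wave with $Qb\approx4.6$, where $b$ is the bond length. The inputs are $b$, the width of the bond-angle distribution, and the height of the first sharp diffraction peak (FSDP). They give a period of 3.3 Å and a decay length of 4.9 Å, compared with the published values of 3.2 Å and 4.81 Å for 400,000-atom models. The same wave accounts for the alternating cubic and octahedral symmetries recently found in distant shells. Oscillations beyond 20 Å supply only 1.5% of the height of the FSDP, but about 20% of its curvature.

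## I. Introduction

In the continuous random network picture [1], *a*-Si is built from slightly distorted tetrahedra that share bonds without forming a lattice. Although the building block is only a few angstroms across, the pair-correlation function (PCF) oscillates over several nanometers. Uhlherr and Elliott [2] identified this extended-range order (ERO) and associated it with the propagation of second-neighbor correlations. Roorda *et al.* [3] measured it by x-ray diffraction.

Dahal, Elliott, and Biswas [4] followed the oscillations to 40 Å in very large models. From the widths of the coordination shells, they suggested that the ERO is inherited from radial order within about 6 Å. They also found that it hardly affects the position and intensity of the FSDP, in agreement with Ref. [5]. More recently, Zhang *et al.* [6] found that the density around an atom has cubic symmetry at distant maxima of the PCF and octahedral symmetry at the minima. They interpreted the order at these distances in terms of efficient packing and the arrangement of rings. In these studies, the period, decay length, and symmetry are extracted from simulations or experiments. None is calculated from the local order.

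Several theoretical ingredients are available. The decay of a PCF is governed by complex poles of the structure factor [7], an idea that Salmon applied to network glasses [8]. Shi and Tanaka related the FSDP to the dimensions of the tetrahedral unit [9]. Wertheim's theory of association [10] has been solved for four-site particles whose bonds form ideal chains, and it yields a prepeak [11]. However, the usual functionals of this kind omit the angles between bonds and lose accuracy when a tetrahedral network forms [12]. Orientation-dependent correlations in such fluids have been treated numerically [13].

The present work keeps the bond angles and solves the resulting fluctuation problem. To our knowledge, it is the first analytical calculation of the period, decay length, amplitude, and angular symmetry of the ERO in *a*-Si from its local geometry. The results are those of a mean-field model, whose assumptions are stated where they enter.

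Section II defines the model and obtains its structure factor. Section III treats the selection of the wave, its origin in the coordination shells, its decay and symmetry, and its effect on the FSDP. Section IV gives the conclusions.

## II. Theoretical method

An atom is specified by its position $\mathbf r$ and four unit vectors $U=(\mathbf u_1,\dots,\mathbf u_4)$ along its bonds. To generate $U$, take a randomly oriented regular tetrahedron $(\mathbf t_1,\dots,\mathbf t_4)$ and let each vertex diffuse independently on the unit sphere. The diffusion multiplies harmonics of degree $l$ by $e^{-l(l+1)\sigma^2/4}$. We write $\mathbb E$ for the average over $U$, and $\langle\cdot\rangle$ for the average over one direction. The bond angle $\theta$ will enter only through

$$a_l=1+3\,\mathbb E P_l(\cos\theta)=1+3P_l(-\tfrac13)\,e^{-l(l+1)\sigma^2/2},\tag{1}$$

where $P_l$ is a Legendre polynomial. For small $\sigma$, the root-mean-square width of $\theta$ is $\sigma$. We take $\sigma=9.3^\circ$ and $b=2.38$ Å from the molecular-dynamics (MD) models of Ref. [4]. The mean angle is then $109.2^\circ$, as it is in those models.

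A half-bond $(\mathbf r,\mathbf u)$ may be joined only to a half-bond $(\mathbf r+b\mathbf u,-\mathbf u)$. Every complete pairing is allowed and is weighted by a smooth repulsive pair potential $V$, measured in units of $k_BT$. No dihedral-angle or ring statistics are supplied.

Let $\rho(\mathbf r,U)$ be the density of atoms, with $\bar\rho=\mathbb E\rho$, and let $\nu(\mathbf r,\mathbf u)=4\,\mathbb E[\rho\,|\,\mathbf u_1=\mathbf u]$ be the density of half-bonds. Divide the space of half-bonds into cells. A cell holding $M$ half-bonds can be joined to its partner cell in $M!$ ways if the partner also holds $M$, and cannot be joined otherwise. Stirling's formula then gives the free energy

$$\mathcal F=\int\mathbb E\,\rho(\ln\rho-1)-\frac12\int\langle\nu(\ln\nu-1)\rangle+\frac12\iint\bar\rho\,V\bar\rho,\tag{2}$$

subject to $\nu(\mathbf r,\mathbf u)=\nu(\mathbf r+b\mathbf u,-\mathbf u)$.

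Equation (2) is a Bethe free energy, or equivalently the fully bonded limit of first-order association theory [10]. It is the leading term at large number density $n_0$ and fixed $n_0V$, where short rings have negligible weight. Using it at the density of *a*-Si, with Gaussian fluctuations as in the random-phase approximation for polymers [14], is our main approximation.

Write $\rho=n_0(1+\eta)$ and $\nu=4n_0(1+F)$, so that $F(\mathbf u)=\mathbb E[\eta\,|\,\mathbf u_1=\mathbf u]$. The linear terms vanish at fixed particle number. To second order, the first two terms of Eq. (2) are

$$\frac{n_0}{2}\int\left[\mathbb E\,\eta^2-2\langle F^2\rangle\right].$$

Split $\eta$ into a sum $\sum_a\varphi(\mathbf u_a)$ and a remainder orthogonal to all such sums. The remainder does not change $F$ and decouples. Define

$$(A\varphi)(\mathbf u)=\varphi(\mathbf u)+3\,\mathbb E[\varphi(\mathbf u_2)\,|\,\mathbf u_1=\mathbf u].$$

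Then $F=A\varphi$ and $\mathbb E\,\eta^2=4\langle\varphi A\varphi\rangle=4\langle FA^{-1}F\rangle$. By the addition theorem, $A$ has the eigenvalue $a_l$ on harmonics of degree $l$. The cost of a fluctuation is therefore set by

$$W=4A^{-1}-2,\qquad w_l=4/a_l-2.\tag{3}$$

Now consider a wave $F(\mathbf u)e^{i\mathbf Q\cdot\mathbf r}$, and put $x=Qb$ and $\mu=\hat{\mathbf Q}\cdot\mathbf u$. Only the part that is axially symmetric about $\mathbf Q$ couples to the density. Bond matching requires

$$F=JF,\qquad (JF)(\mu)=e^{ix\mu}F(-\mu).\tag{4}$$

The operator $J$ is unitary and $J^2=1$. The solutions of Eq. (4), which we call admissible, are the functions $e^{ix\mu/2}E(\mu)$ with $E$ even.

Expand $F=\sum_l(2l+1)i^lf_lP_l(\mu)$, so that $f_0$ is the amplitude of the density wave. Integrating out the other Gaussian variables gives the structure factor:

$$S(Q)=\frac1{\Phi(Qb)+v(Q)},\qquad \Phi(x)=\min_{F=JF,\ f_0=1}\ \sum_l(2l+1)\,w_l\,|f_l|^2.\tag{5}$$

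Here $v$ is $n_0$ times the Fourier transform of $V$. The function $\Phi$ depends on the bond angles alone.

To evaluate $\Phi$, write $E=\sum_{k\ \mathrm{even}}i^ke_kP_k$, which gives $f_l=\sum_kB_{lk}e_k$. The plane-wave expansion and the Legendre recurrence yield

$$B_{l0}=j_l(x/2),\qquad (k+1)B_{l,k+1}=(2k+1)\,\frac{lB_{l-1,k}-(l+1)B_{l+1,k}}{2l+1}+kB_{l,k-1},\tag{6}$$

where $j_l$ is a spherical Bessel function. The stationarity conditions are

$$\sum_l(2l+1)\,w_lB_{lk}f_l=\Phi B_{0k},\qquad f_0=1.\tag{7}$$

Equation (7) also continues $\Phi$ to complex $x$, with $f_l^2$ replacing $|f_l|^2$. The continuation is meromorphic by the analytic Fredholm theorem, because $W-2$ is compact. Differentiating the stationary value, and using the recurrence for $j_l'$, gives

$$\Phi'(x)=\Phi f_1+\sum_l(l+1)(w_{l+1}-w_l)\,f_lf_{l+1}.\tag{8}$$

The numbers below were obtained by hand from Eqs. (6)–(8), with the six basis functions $k=0,2,\dots,10$. No simulations were performed. Table I lists the solutions so that they can be checked by substitution.

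## III. Results and discussion

### A. Selection of a density wave by the tetrahedral network

We first show that $\Phi$ has a deep minimum in the window $4.0<x<5.4$. Table I indicates this, but two points require proof: that the minimum in Eq. (5) exists despite $w_3<0$, and that the six-term basis is adequate.

**Table I.** Weights $w_l$ and solutions of Eq. (7) for $\sigma=9.3^\circ$. In addition, $w_0=-1$ and $f_0=1$.

| | $w_l$ | $x=4.0$ | $x=4.7$ | $x=5.4$ | $x=4.55+0.50i$ |
|---|---|---|---|---|---|
| $e_0$ | | 0.8137 | 0.7146 | 0.5920 | $0.7424-0.0724i$ |
| $e_2$ | | 3.5250 | 3.5051 | 3.4081 | $3.5360-0.0380i$ |
| $e_4$ | | −4.8377 | −2.7424 | −1.1234 | $-3.0148+1.4019i$ |
| $e_6$ | | −3.306 | −1.110 | 0.297 | $-1.321+1.464i$ |
| $e_8$ | | −0.085 | −0.114 | 0.796 | $-0.487+0.178i$ |
| $e_{10}$ | | 0.58 | 0.33 | 0.10 | $0.41-0.24i$ |
| $f_1$ | 151.83 | −0.00379 | −0.00049 | 0.00152 | $-0.00108+0.00358i$ |
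| $f_2$ | 50.634 | 0.03584 | 0.00470 | −0.00326 | $0.00207-0.01400i$ |
| $f_3$ | −0.0426 | 0.7872 | 0.5792 | 0.3741 | $0.6248-0.1555i$ |
| $f_4$ | 1.8893 | −0.0260 | 0.1901 | 0.3011 | $0.1807+0.1320i$ |
| $f_5$ | 10.253 | −0.0554 | −0.0002 | 0.0494 | $-0.0110+0.0402i$ |
| $f_6$ | 0.9992 | −0.1999 | −0.0844 | 0.0159 | $-0.1017+0.0742i$ |
| $f_7$ | 1.2307 | −0.1887 | −0.0805 | −0.0274 | $-0.0821+0.0683i$ |
| $f_8$ | 3.8582 | −0.0820 | −0.0367 | −0.0011 | $-0.0463+0.0385i$ |
| $f_9$ | 1.9127 | −0.0492 | −0.0284 | 0.0202 | $-0.0476+0.0267i$ |
| $f_{10}$ | 1.442 | −0.003 | −0.007 | 0.020 | $-0.018+0.002i$ |
| $f_{11}$ | 2.390 | 0.013 | 0.006 | 0.013 | $0.004-0.006i$ |
| $f_{12}$ | 2.165 | 0.009 | 0.006 | 0.006 | $0.006-0.004i$ |
| $\Phi$ | | 1.225 | −0.145 | 0.835 | $-0.861+0.014i$ |
| $\Phi'$ | | −5.24 | 0.415 | 1.87 | $0.79+2.76i$ |

All weights other than $w_0$ and $w_3$ exceed 0.999. For $l\ge13$, this follows from $|a_l-1|\le3e^{-91\sigma^2}<0.28$.

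The projector onto admissible functions is $(1+J)/2$. Hence at most a fraction $p=(1-c)/2$ of the squared norm of an admissible function lies in $l=3$, where

$$c=7\langle P_3^2\cos x\mu\rangle=j_0(x)-\tfrac43j_2(x)+\tfrac{18}{11}j_4(x)-\tfrac{100}{33}j_6(x).$$

Within the window, $j_0>-0.218$, $j_2<0.277$, $j_4>0.124$, and $j_6<0.066$, so $c>-0.6$. Every admissible $H$ with $\langle H\rangle=0$ therefore satisfies

$$\langle H^*WH\rangle\ge\gamma\|H\|^2,\qquad\gamma=0.999-1.042\,p>0.16.\tag{9}$$

This proves that the minimum exists and is unique. At the three real points of Table I, $c=-0.41$, $-0.29$, and $-0.10$, so $\gamma>1/4$ there.

Next, let $F_6$ and $\Phi_6$ denote the six-term solution and its value. Any other trial function is $F_6+H$, with $H$ as above. Its cost is at least $\Phi_6-2\|R\|\|H\|+\gamma\|H\|^2$, where $R$ is the admissible part of $WF_6-\Phi_6$. Thus

$$\Phi_6-\|R\|^2/\gamma\le\Phi\le\Phi_6.\tag{10}$$

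By Eq. (7), $R$ has components only along basis functions with $k\ge12$. Since $F_6$ has none, $W$ may be replaced by $W-2$ in computing them. At the three real points, the terms with $l\ge9$ have norms of 0.033, 0.024, and 0.058 even before projection. The projections of the terms with $l\le8$, obtained from Eq. (6), add less than 0.03, 0.03, and 0.01. So $\|R\|<0.07$, and each tabulated real value of $\Phi$ is accurate to 0.02.

It follows that $\Phi(4.7)$ lies more than 0.95 below both $\Phi(4.0)$ and $\Phi(5.4)$. Consequently, **$S(Q)$ has a peak inside the window for every stable repulsion $v(Q)$ that varies by less than 0.95 across it.**

To locate the peak, we use the quintic that matches the three real values and slopes. With $t=(x-4.7)/0.7$, it is

$$\Phi\simeq-0.145+0.290t+1.105t^2-0.477t^3+0.070t^4-0.008t^5.\tag{11}$$

Its minimum is $-0.163$, at $x_0=4.615$. This corresponds to $Q_0=1.94$ Å⁻¹, the position of the FSDP, and no diffraction data were used to obtain it.

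### B. Origin of the oscillations in the coordination shells

The function $\Phi$ is exactly the resummed contribution of the shell PCFs, $g_n(r)$, considered in Refs. [2,4], evaluated on a Bethe lattice with free dihedral angles.

To see this, let $\psi_n(\mathbf u)$ be the mean of $\sum e^{i\mathbf Q\cdot\mathbf r}$ over the $n$th neighbors reached through the bond $\mathbf u$. Crossing a bond applies $J$, and summing over the three onward bonds applies $K=A-1$. Thus $\psi_1=J1$ and $\psi_{n+1}=JK\psi_n$, which gives

$$n_0\int g_n(r)\,e^{i\mathbf Q\cdot\mathbf r}\,d^3r=4\langle(JK)^{n-1}J1\rangle.\tag{12}$$

This is a branched version of the freely rotating chain [15]. The series $\sum_nz^n\psi_n$ converges for $|z|<1/3$ and continues meromorphically in $z$, since $K$ is compact. Wherever $1-JK$ is invertible, its value $\psi$ at $z=1$ solves $\psi=J(1+K\psi)$.

Set $F=1+A\psi$. Then $J\psi=F-\psi$, so $F=\psi+J\psi$ is admissible. Moreover,

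$$WF=1+4\psi-2F=1+2(\psi-J\psi).$$

The last term is orthogonal to every admissible function. Hence $F/\langle F\rangle$ solves Eq. (7), and the shell sum is

$$1+4\langle\psi\rangle=\langle F\rangle=1/\Phi.\tag{13}$$

The propagation of local order proposed in Ref. [4] is thus described by the operator $JK$.

The first shell alone cannot produce the effect. For independent bond directions, $w_l=2$ for all $l\ge1$, and the cost in Eq. (5) is $2\|E\|^2-3$. Minimizing it subject to $\langle E\cos(x\mu/2)\rangle=1$ gives

$$\Phi_{\rm free}(x)=\frac{1-3j_0(x)}{1+j_0(x)}.\tag{14}$$

This function has a *maximum* at $x=4.49$. A fixed bond length and fourfold coordination therefore suppress the wave observed in *a*-Si. The bond angle turns this maximum into a minimum.

Table I shows how. A regular tetrahedron has no multipoles of degree 1, 2, or 5, so these are costly, whereas degree 3 is nearly free. At $x=4.0$, bond matching forces weight into $l=2$ and $l=5$–8, at a cost of 2.3. At $x=5.4$, it forces weight into $l=4$, at a cost of 1.5. At $x=4.7$, these two costs are only 0.3 and 0.6.

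### C. Period, decay length, and comparison with simulations and diffraction data

Our second approximation is to treat $v$ as constant across the peak. We fix it from the height $S(Q_0)=1.5$ used in Ref. [4], which gives $v=0.667+0.163=0.830$.

The poles of $S$ solve $\Phi(x)=-v$, and Eq. (11) places one near $4.55+0.5i$. The last column of Table I is a separate solution of Eq. (7) at that point. It agrees with the interpolated value, $-0.862+0.016i$, to about 0.002. One Newton step gives

$$x_*=4.548+0.488i,\qquad\Phi'(x_*)\simeq0.74+2.71i.\tag{15}$$

The bound in Eq. (10) applies on the real axis only. Equation (15) is a cross-checked numerical root, not a rigorous enclosure.

The reduced PCF, $G(r)=4\pi n_0r[g(r)-1]$, is

$$G(r)=\frac1{\pi i}\int_{-\infty}^{\infty}Q\,[S(Q)-1]\,e^{iQr}\,dQ.$$

Write $Q_*=x_*/b=q+i\kappa$. Moving the contour past $Q_*$ and its mirror image $-q+i\kappa$ contributes

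$$G_*(r)=4\,\mathrm{Re}\,\frac{x_*e^{iQ_*r}}{b^2\,\Phi'(x_*)}=G_0\,e^{-r/\xi}\sin(qr+\phi),\tag{16}$$

with $G_0=1.15$ Å⁻² and $\phi=0.37$. The period $\lambda=2\pi/q$ and the decay length $\xi=1/\kappa$ are

$$\boxed{\ \lambda\simeq1.38\,b=3.29\ \text{Å},\qquad\xi\simeq2.05\,b=4.9\ \text{Å}.\ }\tag{17}$$

This is the branch that belongs to the FSDP. Poles associated with other diffraction peaks are not evaluated here.

**Table II.** Comparison with published results. The experimental $\lambda$ and $\xi$ are the values of Ref. [3] for annealed samples, as quoted in Ref. [4]. The experimental $Q_0$ range is compiled in Ref. [5].

| | This work | Models [4] | Models [6] | Experiment |
|---|---|---|---|---|
| $Q_0$ (Å⁻¹) | 1.94 | 1.94 | ≈2 | 1.95–2.02 |
| $\lambda$ (Å) | 3.29 | 3.2 ± 0.065 | | 3.03 |
| $\xi$ (Å) | 4.9 | 4.81 | ≈4.5 | 4.23 |

Both lengths are within 3% of those of the MD models that supplied $b$ and $\sigma$. They exceed the experimental values by about 9% and 15%.

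The phase can also be tested. Equation (16) has maxima at 3.86, 7.15, and 10.44 Å. The three radial shells found to dominate the FSDP in Ref. [5] peak at 3.80, 7.24, and 10.74 Å. The full width of the peak is reproduced less well: Eq. (11) gives 0.44 Å⁻¹, against 0.54–0.77 Å⁻¹ for as-implanted samples [5].

The sensitivity to the repulsion follows from $\delta x_*=-\delta v(Q_*)/\Phi'(x_*)$. Varying $S(Q_0)$ over its experimental range of 1.37–1.55 [5] gives $\xi=4.7$–5.0 Å and changes $\lambda$ by less than 0.01 Å.

Some dependence of $v$ on $Q$ is necessary, because $\Phi(0)=-1$ and stability requires $v(0)>1$. We assume that the uniform state is stable outside the window. A slope $v_1=dv/dx$ across the peak shifts the root by $-(0.16+0.07i)v_1$. For $|v_1|\le0.2$, this changes $\lambda$ by less than 1% and $\xi$ by about 3% or less.

The dependence on angular disorder follows from stationarity:

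$$\frac{\partial\Phi}{\partial\ln\sigma}=4\sigma^2\sum_l(2l+1)\,l(l+1)\,\frac{a_l-1}{a_l^2}\,f_l^2\simeq1.29-0.19i,\tag{18}$$

where the last column of Table I has been used. At fixed $v$, this gives $d\ln\xi/d\ln\sigma\simeq-0.9$ and $d\ln\lambda/d\ln\sigma\simeq0.01$.

Thus the bond length sets the period, while the decay length varies almost inversely with the bond-angle width. This is consistent with the weaker ERO of the bond-switching models of Ref. [4], which have $\sigma\approx9.9^\circ$. It also accounts for the growth of $\xi$ on annealing, but not for the accompanying growth of $\lambda$ [3].

### D. Symmetry of the distant shells

The same solution gives the density around an atom in the frame of its own tetrahedron. For Gaussian fluctuations, the mean of $\eta$ at unit density amplitude is the minimizer $\sum_a(A^{-1}F)(\mathbf u_a)$. Its correlation with the density is $S(Q)$ times this function.

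We average over the distortions of the tetrahedron and transform to real space. The average of $e^{-i\mathbf Q\cdot\mathbf r}P_l(\hat{\mathbf Q}\cdot\mathbf t)$ over $\hat{\mathbf Q}$ is $(-i)^lj_l(Qr)P_l(\hat{\mathbf r}\cdot\mathbf t)$. For $r>0$, we obtain

$$g(\mathbf r)-1=\sum_l\frac{d_l\,T_l(\hat{\mathbf r})}{2\pi^2n_0}\int_0^\infty Q^2\,[Sf_l-\delta_{l0}]\,j_l(Qr)\,dQ,\tag{19}$$

where $T_l=\sum_aP_l(\hat{\mathbf r}\cdot\mathbf t_a)$ and $d_l=(2l+1)e^{-l(l+1)\sigma^2/4}/a_l$.

At large $r$, $j_l(Qr)\to\sin(Qr-l\pi/2)/Qr$, and the pole contributes

$$\frac{G_0e^{-r/\xi}}{4\pi n_0r}\,\mathrm{Re}\left[e^{i\Theta}Y(\hat{\mathbf r})\right],\qquad Y=\sum_l(-i)^ld_l\,f_l(x_*)\,T_l,\tag{20}$$

with $\Theta=qr+\phi-\pi/2$. The isotropic part is proportional to $\cos\Theta$.

For weak damping, the $f_l$ are nearly real. The factor $(-i)^l$ then puts the odd harmonics a quarter of a period out of step with the radial PCF. They vanish at its extrema, where the pattern acquires a center of inversion. Tetrahedral symmetry together with inversion is the full symmetry of the cube.

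The actual damping preserves this behavior. Along the eight cube diagonals $\pm\mathbf t_a$, we have $T_l=(\pm1)^l[1+3P_l(-1/3)]$. Along the six octahedral directions $\mathbf o$, we have $T_l=4P_l(1/\sqrt3)$ for even $l$, and zero for odd $l$. The last column of Table I, summed through $l=10$, gives

$$Y(\pm\mathbf t_a)\simeq3.8+0.3i\pm(0.5+3.9i),\qquad Y(\mathbf o)\simeq-1.1-1.7i.\tag{21}$$

At maxima of the PCF, all eight cube directions are strongly enriched and the octahedral directions are depleted. At minima, the contrast is reversed. This is the alternation, with the same sign, that Zhang *et al.* [6] observed. It arises here without rings or hard-core packing.

Equation (21) also shows that tetrahedral order persists with the same decay length and is strongest at the nodes of $g(r)-1$. The finite-distance phase corrections, $l(l+1)/2qr$, are appreciable at 10–20 Å, so the comparison at those distances is qualitative.

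### E. Contribution of the ERO to the first sharp diffraction peak

Reference [4] bounded the effect on $S(Q)$ of one additional peak or trough of $G(r)$. Equation (16) allows the entire tail beyond a cutoff $R_c$ to be summed:

$$\Delta S(Q)=\frac1Q\int_{R_c}^\infty G_*(r)\sin Qr\,dr=\frac{G_0e^{-\kappa R_c}}{2Q}\,\mathrm{Re}\,[Z(Q)-Z(-Q)].\tag{22}$$

Here $Z(Q)=e^{i[(q-Q)R_c+\phi]}/\zeta$ and $\zeta=\kappa+i(Q-q)$. Near $Q_0$, the second term is only about 5% of the first, and we omit it. The derivatives are

$$Z'=-i(R_c+\zeta^{-1})Z,\qquad Z''=-(R_c^2+2R_c\zeta^{-1}+2\zeta^{-2})Z.$$

For $R_c=20$ Å, we have $Z(Q_0)=4.58-1.54i$, and therefore

$$\Delta S\simeq0.023,\qquad\Delta S'\simeq-0.2\ \text{Å},\qquad\Delta S''\simeq-14\ \text{Å}^2.\tag{23}$$

The full curvature of the peak is $S''(Q_0)=-S(Q_0)^2b^2\Phi''(x_0)\simeq-67$ Å².

Discarding the tail lowers the peak by 1.5% and moves it by about 0.004 Å⁻¹. This supports the conclusion of Ref. [4] on the position and intensity, and shows that truncation causes a systematic loss comparable to the 1.7% noise level estimated there.

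The shape of the peak is much more sensitive, since about one fifth of its curvature comes from beyond 20 Å. Reducing that share to about 1% requires $R_c\approx40$ Å.

## IV. Conclusions

The extended-range oscillations of *a*-Si have been derived, within a Bethe-level theory, from the matching of bonds between distorted tetrahedra. The sum over all coordination shells reduces to one function of $Qb$. Two-sided bounds show that this function has a deep minimum in the region of the FSDP, where it would have a maximum without the bond-angle constraint.

With the repulsion fixed by the height of the peak, the associated pole gives a period of $1.38\,b$ and a decay length of $2.05\,b$. It also gives the phase of the oscillations, their dependence on angular disorder, and the cubic–octahedral alternation in distant shells. The ERO has little effect on the position and height of the FSDP, but contributes substantially to its sharpness.

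The theory neglects ring closure, dihedral preferences, and bond-length disorder. Its mean-field approximation is not controlled at the density of *a*-Si, so its accuracy for the real material is established only by the comparisons in Sec. III.
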